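\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}
\newcommand{\Word}{\mathcal{W}}
\newcommand{\Max}{\mathcal{K}}
\newcommand{\Free}{\mathbf{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Optimal Khintchine type inequalities on free groups]
{Optimal dependence on the degree in Khintchine type inequalities on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Parcet and Pisier described the $L_p$ norm of an operator-valued homogeneous polynomial of degree $d$ in free generators by means of $d+1$ matrices of coefficients. Their description holds up to a constant $\mathrm{c}_d$, which also bounds the natural projection. We find the optimal order in $d$ of both estimates for every $1 \le p \le \infty$. For $p \neq 2$, the best constant in the norm equivalence lies between $\frac12 (d+1)^\gamma$ and $5(d+1)^\gamma$, where $\gamma = \max\{1/p^*, 1/2-1/p^*\}$ and $p^* = \max\{p,p'\}$. The projection has completely bounded norm of order $\sqrt d$ for $p = 1,\infty$, and is bounded independently of $d$ for all other $p$. In fact, the indicator function of the free semigroup is a completely bounded Fourier multiplier on $L_p$ for $1<p<\infty$. When inverses of the generators are allowed, we obtain the optimal order of the equivalence constant for $p \ge 4/3$, and that of the projection for $p^* \ge 4$.
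\end{abstract}

\maketitle

\section*{Introduction}

The non-commutative Khintchine inequalities \cite{L,LP} compute the $L_p$ norm of a Rademacher sum with operator coefficients from two matrices, the row and the column of its coefficients. They remain true for the generators of a free group, where $p=\infty$ is also allowed \cite{HP}. For polynomials of degree $d$, the row and the column become the two ends of a family of $d+1$ matrices. This paper determines how the resulting inequalities depend on $d$.

Let $\Free_n$ be the free group on $g_1,\ldots,g_n$, with left regular representation $\lambda$ and canonical trace $\tau$. Write $\Sigma_d$ for the set of reduced words of length $d$, and $\Sigma_d^+$ for the subset of \emph{positive} words $g_{i_1}\cdots g_{i_d}$. Let $P_d$ and $P_d^+$ be the Fourier projections onto these sets, and let $\Word_p(n,d)$ be the range of $P_d^+$ in $L_p(\tau)$. Coefficients are taken from $L_p(\varphi)$, where $\varphi$ is a normal faithful semi-finite trace on a von Neumann algebra $\Nn$. To a homogeneous polynomial $x=\sum_{g\in\Sigma_d} x_g\otimes\lambda(g)$ we attach the matrices
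$$M_k(x)=\sum_{\substack{g\in\Sigma_k,\ h\in\Sigma_{d-k}\\ |gh|=d}} x_{gh}\otimes e_{g,h} \qquad (0\le k\le d)$$
and the norms
$$\|x\|_{\Max_p}=\begin{cases}\max_k \|M_k(x)\|_p & \text{if } 2\le p\le\infty,\\[2pt]
\inf\big\{\sum_k\|M_k(x^{(k)})\|_p \,:\, x=\sum_k x^{(k)}\big\} & \text{if } 1\le p<2.\end{cases}$$
Here the $x^{(k)}$ are homogeneous of degree $d$. If $x$ is supported by positive words, they may be taken to be so as well.

The main theorem of Parcet and Pisier \cite{PP} states that, for $x$ supported by $\Sigma_d^+$, the norms $\|x\|_p$ and $\|x\|_{\Max_p}$ are equivalent up to a constant $\mathrm{c}_d$ independent of $n$ and $p$, and that $\|P_d^+\|_{cb}\le \mathrm{c}_d$. The constant produced by their proof grows at least exponentially. Let $p'$ be the conjugate exponent of $p$, and set
$$p^*=\max\{p,p'\},\qquad \gamma=\max\Big\{\frac1{p^*},\ \frac12-\frac1{p^*}\Big\}.$$
The letter $\mathrm{C}$ always denotes an absolute constant. Our main result is the following.

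\vskip5pt

\noindent \textbf{Theorem.} \emph{Let $n,d\ge1$ and $1\le p\le\infty$.}
\begin{itemize}
\item[(a)] \emph{Let $x\in L_p(\varphi)\otimes\Word_p(n,d)$. If $p\ge2$, then
$$\|x\|_{\Max_p}\le\|x\|_p\le 5\Big(\sum_{k=0}^d\|M_k(x)\|_p^{1/\gamma}\Big)^{\gamma}\le 5(d+1)^\gamma\|x\|_{\Max_p}.$$
If $p<2$, then $\|x\|_p\le\|x\|_{\Max_p}\le 5(d+1)^\gamma\|x\|_p$.}
\item[(b)] \emph{The natural projection $P_d^+:L_p(\tau)\to\Word_p(n,d)$ satisfies
$$\|P_d^+\|_{cb}\le\min\big\{5\sqrt{d+1},\ \mathrm{C}(p^*)^2\big\}.$$}
\item[(c)] \emph{For $p\ne2$, a constant which replaces $5(d+1)^\gamma$ in {\rm (a)} for all $n$ is at least $\frac12(d+1)^\gamma$. For $p=1,\infty$ we have $\sup_n\|P_d^+\|_{cb}\ge\sqrt{d+1}$.}
\end{itemize}

\vskip5pt

In particular, the best $\mathrm{c}_d$ in \cite{PP} lies between $\sqrt{d+1}$ and $5\sqrt{d+1}$. The optimal exponent of $d$ is $0$ at $p=2$. It jumps to $1/2$ on both sides of $2$, and equals $1/4$ at $p=4/3$ and $p=4$. So it cannot be found by interpolating the known cases $p=2$ and $p=\infty$.

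The closest earlier result is due to de la Salle \cite{dlS}. For positive words he proved
$$\|x\|_\infty\le4^5\sqrt e\,\Big(\sum_k\|M_k(x)\|_\infty^2\Big)^{\frac12},\qquad
\|x\|_p\le4^5e\sqrt{1+\tfrac{2d}p}\,\Big(\sum_k\|M_k(x)\|_p^2\Big)^{\frac12},$$
the latter when $p$ is an even integer. The first inequality extends the scalar one of Kemp and Speicher \cite{KS}, and already has the right order. The second gives a constant of order $d$ for fixed $p$, where the truth is $d^{1/2-1/p}$ for $p \ge 4$. For arbitrary reduced words, the operator norm was estimated by Haagerup \cite{H} and Buchholz \cite{Bu}, and \cite{dlS} gives the constant $4^5(d+1)$ for even $p$. Free products are treated in \cite{RX}, with linear constants for $p=\infty$, and in \cite{JPX}, with constants $c^d d!^2$ for general $p$. See \cite{Pa,Sa} for recent operator norm estimates in other settings.

For the projection, interpolation from \cite{dlS} gives only $\|P_d^+\|_{cb}\le \mathrm{C}d^{|1/2-1/p|}$. We derive the uniform bound in (b) from the boundedness of the projection onto all positive words. The free Hilbert transforms of Mei and Ricard \cite{MR} depend on letters in fixed positions, and those of \cite{GPX} include the ones given by total left orders. Positivity of a word involves all its letters and defines only a partial order. The situation differs from that of the balls of $\Free_n$. Their projections are not uniformly bounded for $p^*>3$ \cite{BF}, and the case $2<p^*<3$ is open \cite{GL}.

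Section \ref{S1} contains our two tools, a H\"older inequality for the matrices $M_k$ and a random version of the orders of Dicks and \v{S}uni\'c \cite{DS,Su}. In Section \ref{S2} we prove the Theorem, and then its analog for reduced words of length $d$.

\section{Preliminary results}\label{S1}

By approximation we may assume that $\varphi$ is finite and that all coefficients are bounded. Matrices over $\Nn$ carry the trace $\tr=\varphi\otimes\mathrm{Tr}$, and we write $\langle y,y'\rangle=(\varphi\otimes\tau)(y^*y')$. Our upper bounds hold for every $\Nn$ and our examples have matrix coefficients, so both apply to completely bounded norms.

\subsection{Matrices and polynomials}

For a matrix $T$ over $\Nn$ indexed by $\Sigma_j\times\Sigma_k$, put
$$\Phi(T)=\sum_{|gh|=j+k}T_{g,h}\otimes\lambda(gh).$$
Then $M_j(\Phi(T))=T^\circ$, where $T^\circ$ is obtained by erasing the entries for which $gh$ is not reduced. We have $T-T^\circ=\sum_s p_sTq_s$, where $p_s$ selects the rows ending with the letter $s$ and $q_s$ selects the columns beginning with $s^{-1}$. Such a block diagonal projection is contractive, so
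\begin{equation}\label{mask}
\|T^\circ\|_p\le2\|T\|_p\qquad(1\le p\le\infty).
\end{equation}

\begin{lemma}\label{easy}
For $2\le p\le\infty$ and $y\in L_p(\varphi\otimes\tau)$,
$$\|M_k(P_d^+y)\|_p\le\|y\|_p,\qquad\|M_k(P_dy)\|_p\le2\|y\|_p.$$
For $1\le p\le2$ we have $\|\Phi(T)\|_p\le2\|T\|_p$. The factor $2$ can be omitted if $T$ is indexed by positive words.
\end{lemma}

\dem The first assertion is clear for $p=2$. As an operator matrix on $\ell_2(\Free_n)$, $y$ has the entry $y_{gh}$ in position $(g,h^{-1})$. Hence $M_k(P_d^+y)$ is a submatrix of $y$, and $M_k(P_dy)=T^\circ$ for a submatrix $T$ of $y$. This gives the case $p=\infty$, and we interpolate. The second assertion is dual to the first, since $\langle y,\Phi(T)\rangle=\tr(M_j(P_{j+k}y)^*T)$. \fin

Let $J$ denote the permutation matrix of $g\mapsto g^{-1}$ on any of the sets $\Sigma_c$. Let $w,w'$ be homogeneous of degrees $\ell,\ell'$. As in \cite{H}, we split their product according to the exact number $c$ of cancellations:
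$$ww'=\sum_{c=0}^{\min\{\ell,\ell'\}}w\star_cw',\qquad w\star_cw'=\Phi\big(M_{\ell-c}(w)\,J\,M_c(w')\big).$$
Note that $(w\star_cw')^*=w'^*\star_cw^*$ and $\|M_i(w^*)\|_p=\|M_{\ell-i}(w)\|_p$. For $x$ homogeneous of degree $d$, the splitting reads
\begin{equation}\label{square}
xx^*=\sum_{k=0}^d\Phi(\rho_kJ),\qquad\rho_k=M_k(x)M_k(x)^*.
\end{equation}

\subsection{A H\"older inequality}

The next lemma plays the role of the iterated Cauchy--Schwarz inequality of \cite{dlS}, but it holds for real exponents.

\begin{lemma}\label{holder}
Let $2\le u\le u_1<\infty$, $u_1>2$ and $1/u=1/u_1+1/u_2$. Let $w$ be homogeneous of degree $\ell$, let $0\le i\le j\le\ell$, and let $B$ be a matrix indexed by $\Sigma_{\ell-j}\times\Sigma_k$. Then
$$\big\|M_i\big(\Phi(M_j(w)B)\big)\big\|_u\le2\,\|M_i(w)\|_{u_1}^{\alpha}\,\|M_j(w)\|_{u_1}^{1-\alpha}\,\|B\|_{u_2},\qquad\alpha=\frac{1-2/u}{1-2/u_1}.$$
\end{lemma}

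\dem For $i=j$, use \eqref{mask} and H\"older's inequality. Suppose $i<j$. Let $A$ be the matrix with rows $h_1\in\Sigma_i$ and columns $(h_2,h_3)\in\Sigma_{j-i}\times\Sigma_{\ell-j}$ whose entry is $w_{h_1h_2h_3}$ if this word is reduced, and $0$ otherwise. For every matrix $F$ indexed by $\Sigma_{\ell-j}\times\Sigma_{\ell-j}$,
$$AA^*=M_i(w)M_i(w)^*,\qquad\tr\big(A(1\otimes F)A^*\big)=\tr\big(M_j(w)FM_j(w)^*\big).$$
The matrix to be estimated is obtained from $Z=A(1\otimes B)$ by deleting columns, so it suffices to bound $\|Z\|_u$. If $\alpha=1$, then $u_2=\infty$ and the bound is immediate. If $\alpha=0$, then $u=2$ and $\|Z\|_2=\|M_j(w)B\|_2$, so H\"older's inequality applies.

Let $0<\alpha<1$. Put $E=BB^*$ and take $D\ge0$ with $\|D\|_{(u/2)'}\le1$. Left multiplication by $D$ and right multiplication by $1\otimes E$ are commuting positive operators on the Hilbert space of matrices of the size of $A$. H\"older's inequality for their joint spectral measure at the vector $A$ gives
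\begin{align*}
\tr(DZZ^*)&=\tr\big(A^*DA(1\otimes E)\big)\\
&\le\Big[\tr\big(D^{1/\alpha}AA^*\big)\Big]^\alpha\Big[\tr\big(A(1\otimes E^{1/(1-\alpha)})A^*\big)\Big]^{1-\alpha}\\
&\le\|M_i(w)\|_{u_1}^{2\alpha}\,\|D\|_{v/\alpha}\,\|M_j(w)\|_{u_1}^{2(1-\alpha)}\,\|E\|_{v/(1-\alpha)},
\end{align*}
where $1/v=1-2/u_1$. Now $v/\alpha=(u/2)'$ and $v/(1-\alpha)=u_2/2$. It remains to take the supremum over $D$. \fin

Given $w$ of degree $\ell$ and positive weights $\mu=(\mu_0,\ldots,\mu_\ell)$, define
$$\Gamma_u(w,\mu)=\max_{0\le i\le\ell}\ \mu_i^{2/u-1}\|M_i(w)\|_u.$$
This is a norm in $w$, and $\Gamma_2(w,\mu)=\|w\|_2$.

\begin{lemma}\label{product}
Let $u_1,u_2<\infty$ and $1/u=1/u_1+1/u_2\le1/2$. Let $w,w'$ have degrees $\ell,\ell'$ and weights $\mu,\mu'$ with $\mu_{\ell-c}=\mu'_c$. Put $\nu=(\mu_0,\ldots,\mu_{\ell-c},\mu'_{c+1},\ldots,\mu'_{\ell'})$. Then
$$\Gamma_u(w\star_cw',\nu)\le2\mu'_c\,\Gamma_{u_1}(w,\mu)\,\Gamma_{u_2}(w',\mu').$$
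\end{lemma}

\dem Normalize both norms on the right to be $1$. For $i\le\ell-c$, apply Lemma \ref{holder} with $j=\ell-c$ and $B=JM_c(w')$. Since $\alpha(1-2/u_1)=1-2/u$ and $(1-\alpha)(1-2/u_1)=2/u_2$, we get
$$\|M_i(w\star_cw')\|_u\le2\mu_i^{1-2/u}(\mu_c')^{2/u_2}(\mu'_c)^{1-2/u_2}=2\mu'_c\,\nu_i^{1-2/u}.$$
For $i>\ell-c$, take adjoints. \fin

\subsection{Random orders on the free group}

Put $\sgn(g_i^{\pm1})=\pm1$. Fix two total orders $<_{1}$ and $<_{-1}$ on the $2n$ letters. We require that both place the negative letters before the positive ones, and that they be opposite to each other within each of these two classes. For distinct letters, let $\kappa_\varepsilon(s,s')$ be $1$ if $s<_\varepsilon s'$ and $-1$ otherwise.

Equip $\Omega=\{-1,1\}^{\Free_n}$ with the uniform product probability and the action $(g\omega)(v)=\omega(g^{-1}v)$. If $v^{-1}v'=s_1\cdots s_\ell$ in reduced form and $v_j=vs_1\cdots s_j$, set
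$$R_\omega(v,v')=\sum_{j=1}^\ell\sgn(s_j)-\sum_{j=1}^{\ell-1}\kappa_{\omega(v_j)}(s_j^{-1},s_{j+1}).$$
Up to sign conventions, this is the rise index of Dicks and \v{S}uni\'c \cite{DS}, with the order at each vertex chosen at random. Parts (i) and (ii) below are their observations.

\begin{lemma}\label{rise}
The following properties hold.
\begin{itemize}
\item[(i)] $R_{g\omega}(gv,gv')=R_\omega(v,v')=-R_\omega(v',v)$, and this integer is odd if $v\ne v'$.
\item[(ii)] $|R_\omega(v,v')+R_\omega(v',v'')+R_\omega(v'',v)|\le1$.
\item[(iii)] Let $g=s_1\cdots s_\ell\ne e$ have $t$ changes of sign, and put $\sigma=\frac12(\sgn s_1+\sgn s_\ell)$. Then $R_\omega(e,g)$ is $\sigma$ plus a sum of $t$ independent symmetric signs.
\end{itemize}
\end{lemma}

\dem Part (i) follows from the definition. In (ii), the three geodesics form a tripod in the Cayley tree, and each leg is traversed once in each direction. All terms cancel except those at the center. If the three legs are non-trivial, these terms add up to $-\kappa(s,s')-\kappa(s',s'')-\kappa(s'',s)$, where $s,s',s''$ are distinct and $\kappa$ comes from a total order. This equals $\pm1$. If some leg is trivial, at most one term is left.

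For (iii), write $\sum_j\sgn s_j=\sigma+\sum_{j<\ell}\frac12(\sgn s_j+\sgn s_{j+1})$. If $s_j$ and $s_{j+1}$ have the same sign, the $j$-th term equals $\kappa_{\pm1}(s_j^{-1},s_{j+1})$ and cancels. Otherwise it vanishes, and $\kappa_{\omega(v_j)}(s_j^{-1},s_{j+1})$ is $\omega(v_j)$ times a fixed sign. \fin

The next proof uses M. Riesz's argument for the conjugate function, in the form familiar from subdiagonal algebras \cite{MW,Ra}.

\begin{lemma}\label{level}
Let $r$ be an odd integer and $N\ge1$ an integer. The Fourier multiplier with symbol $\pi_r(g)=\mathbb{P}\{R_\omega(e,g)=r\}$ has norm at most $16N$ on $L_{2N}(\varphi\otimes\tau)$.
\end{lemma}

\dem We work in the finite von Neumann algebra $\Nn\bar\otimes(L_\infty(\Omega)\rtimes\Free_n)\bar\otimes L_\infty(\mathbb{T})$, and write $\zeta$ for the variable of $\mathbb{T}$. Let $\mathcal{A}$ be the space of finite sums $\sum f_{g,k}\lambda(g)\zeta^k$, where $f_{e,0}=0$ and each $f_{g,k}:\Omega\to\Nn$ depends on finitely many coordinates. Let $\mathcal{A}_+$ be the subspace where $f_{g,k}(\omega)=0$ unless $R_\omega(e,g)+2k\ge1$.

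We have $f\lambda(g)f'\lambda(h)=f\,f'(g^{-1}\cdot)\lambda(gh)$, and Lemma \ref{rise} gives
$$R_\omega(e,gh)\ge R_\omega(e,g)+R_{g^{-1}\omega}(e,h)-1.$$
Hence $\mathcal{A}_+$ is closed under products. The trace vanishes on it. By Lemma \ref{rise}(i), $\mathcal{A}=\mathcal{A}_+\oplus\mathcal{A}_+^*$. Let $Q$ be the projection onto the first summand.

Let $y=b+b^*$ with $b\in\mathcal{A}_+$, and put $\tilde y=-\ii(b-b^*)$. Then $(y+\ii\tilde y)^{2N}=(2b)^{2N}$ has trace zero. Expanding and using H\"older's inequality, we get
$$2\|\tilde y\|_{2N}^{2N}\le\big(\|y\|_{2N}+\|\tilde y\|_{2N}\big)^{2N}.$$
Since $2^{1/(2N)}-1\ge1/(3N)$, it follows that $\|\tilde y\|_{2N}\le3N\|y\|_{2N}$, and so $\|b\|_{2N}\le2N\|y\|_{2N}$. Taking real and imaginary parts, $Q$ has norm at most $4N$ on $\mathcal{A}$.

Now let $y=\sum_{g\ne e}y_g\otimes\lambda(g)$ be a polynomial over $\Nn$. Then
$$\zeta^kQ(y\zeta^{-k})=\sum_g1_{\{R_\omega(e,g)>2k\}}\,y_g\otimes\lambda(g).$$
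Subtract the formula for $2k=r+1$ from that for $2k=r-1$, and integrate over $\Omega$. This integration is a trace preserving conditional expectation, so we obtain the bound $8N$. Removing the coefficient at $e$ from a general $y$ costs a factor $2$. \fin

\section{Khintchine type inequalities for $\Word_p(n,d)$}\label{S2}

The inequalities with constant $1$ in part (a) of the Theorem follow from Lemma \ref{easy}. We prove the others first for $2\le p\le4$, where the argument is shortest. The general case, the projection and the examples come next, and reduced words last.

\subsection{The case $2\le p\le4$}

Here the words need not be positive.

\begin{proposition}\label{small}
If $x$ is homogeneous of degree $d$ and $2\le p\le4$, then
$$\|x\|_p\le\sqrt2\,\Big(\sum_{k=0}^d\|M_k(x)\|_p^p\Big)^{1/p}.$$
\end{proposition}

\dem Consider the linear map $(T_k)_{k=0}^d\mapsto\sum_k\Phi(T_kJ)$, where $T_k$ is indexed by $\Sigma_k\times\Sigma_k$. It has norm at most $2$ from $\ell_1(L_1)$ to $L_1$, by Lemma \ref{easy}. It is contractive from $\ell_2(L_2)$ to $L_2$, because the summands have different degrees. So it has norm at most $2$ from $\ell_{p/2}(L_{p/2})$ to $L_{p/2}$. Apply this to \eqref{square}. \fin

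\subsection{The general case}\label{general}

For $p>4$ we place $xx^*$, rather than $x$, in an analytic family. Complex powers of a positive operator are taken to be zero on its kernel.

\begin{lemma}\label{family}
Let $4\le p<\infty$ and let $x$ be homogeneous of degree $d$. Suppose that $m_k>0$ and $\|M_k(x)\|_p\le m_k^{1-2/p}$ for $0\le k\le d$. Put
$$w_k(z)=m_k^{2-2z}\,\Phi(\rho_k^zJ).$$
If $\beta=\operatorname{Re}z\in[1/2,p/4]$ and $u=p/(2\beta)$, then
$$\Gamma_u\big(w_k(z),(m_0,\ldots,m_{k-1},m_k,m_{k-1},\ldots,m_0)\big)\le2m_k.$$
\end{lemma}

\dem Let $M_k(x)=U|M_k(x)|$ be the polar decomposition. Then $\rho_k^zJ=M_k(x)B$ with $B=|M_k(x)|^{2z-1}U^*J$, and $\|B\|_{p/(2\beta-1)}\le\|M_k(x)\|_p^{2\beta-1}$. For $i\le k$, Lemma \ref{holder} with $u_1=p$ gives
$$\big\|M_i(\Phi(\rho_k^zJ))\big\|_u\le2\,m_i^{(1-2/p)\alpha}\,m_k^{(1-2/p)(2\beta-\alpha)}=2\,m_i^{1-2/u}\,m_k^{2\beta-1}.$$
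Multiply by $m_k^{2-2\beta}$. The case $i>k$ follows from $w_k(z)^*=w_k(\bar z)$. \fin

Next we estimate such families at even exponents. The \emph{profile} of a reduced word $s_1\cdots s_\ell$ is the path $\eta_i=\sgn s_1+\cdots+\sgn s_i$, $0\le i\le\ell$. Let $\mathcal{D}$ be the set of paths with steps $\pm1$ which go from $0$ to $0$ inside $\{0,\ldots,d\}$. For $0\le j\le k\le d$, let $[k,j]$ be the path which climbs from $0$ to $k$ and then descends to $j$. Fix $m_0,\ldots,m_d>0$ and put $\Lambda=\sum_km_k^2$. If all the words of $w$ have the profile $\eta\in\mathcal{D}$, we write $\Gamma_u(w)$ for $\Gamma_u(w,(m_{\eta_i})_i)$.

\begin{lemma}\label{even}
Let $N\ge1$ be an integer and $W=\sum_{k=0}^dw_k$, where $w_k$ has profile $[k,0]$ and $\Gamma_{2N}(w_k)\le2m_k$. Then $\|W\|_{2N}\le20\,\Lambda^{1-1/(2N)}$.
\end{lemma}

\dem For a polynomial $\xi=\sum_{\eta\in\mathcal{D}}\xi_\eta$, split according to profiles, set
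$$\Delta_u(\xi)=\Big(\sum_\eta\Gamma_u(\xi_\eta)^2\Big)^{1/2}.$$
Thus $\Delta_2(\xi)=\|\xi\|_2$ and $\Delta_{2N}(W)\le2\Lambda^{1/2}$. We claim that
\begin{equation}\label{step}
\Delta_{2N/(r+1)}(W\xi)\le20\Lambda\,\Delta_{2N/r}(\xi)\qquad(1\le r<N).
\end{equation}
The adjoint $W^*$ satisfies the same hypotheses as $W$. So the claim applies repeatedly to the alternating product $\cdots WW^*W$ with $N$ factors, whose $L_2$ norm is $\|W\|_{2N}^N$. This gives $\|W\|_{2N}^N\le(20\Lambda)^{N-1}2\Lambda^{1/2}$, and the lemma follows.

To prove \eqref{step}, consider a term $w_k\star_c\xi_\eta$. Below, $\delta$ stands for a path from $j$ to $0$.
\begin{itemize}
\item If $c\le k$, put $j=c$. The term vanishes unless $\eta=[j,j]\delta$, and then its profile is $[k,j]\delta$.
\item If $c>k$, put $j=2k-c$. The term vanishes unless $\eta=[k,j]\delta$, and then its profile is $[j,j]\delta$.
\end{itemize}
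In both cases the two factors are joined at height $j$, and Lemma \ref{product} gives
$$\Gamma_{2N/(r+1)}(w_k\star_c\xi_\eta)\le4m_jm_k\,\Gamma_{2N/r}(\xi_\eta).$$
Let $V_{kj}$ be the partial isometry of $\ell_2(\mathcal{D})$ which sends $[j,j]\delta$ to $[k,j]\delta$ and kills all other basis vectors. By the triangle inequality, \eqref{step} holds with the constant $4\|D+A+A^*\|$, where
$$D=\sum_km_k^2V_{kk},\qquad A=\sum_{j<k}m_jm_kV_{kj}.$$
Clearly $\|D\|\le\Lambda$. For $j<k$, write $V_{kj}=V'_{kj}+V''_{kj}$, where $V_{kj}'$ accounts for the paths $\delta$ which begin with a downward step.

A path in the range of $V''_{kj}$ has its first peak at height $k$, and its first descent ends at height $j$. These ranges are therefore mutually orthogonal, and $\|\sum m_jm_kV''_{kj}\|\le\Lambda$.

A path in the range of $V'_{kj}$ has its first peak at height $k$, while a path in its initial space has its first peak at height $j$. Hence
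$$\Big\|\sum_{j<k}m_jm_kV'_{kj}\Big\|^2\le\sum_km_k^2\,\Big\|\sum_{j<k}m_jV'_{kj}\Big\|^2\le\Lambda^2.$$
So $\|A\|\le2\Lambda$ and $\|D+A+A^*\|\le5\Lambda$, which proves the claim. \fin

\noindent\textbf{Proof of part (a).} Proposition \ref{small} covers $2\le p\le4$. Let $4<p<\infty$, and let $x\ne0$ be supported by $\Sigma_d^+$. Choose $m_k=\|M_k(x)\|_p^{p/(p-2)}$, so that $\Lambda=\sum_k\|M_k(x)\|_p^{1/\gamma}$. The function $W(z)=\sum_kw_k(z)$ is analytic for $\operatorname{Re}z>0$, and bounded on closed vertical strips in that half-plane. By \eqref{square}, $W(1)=xx^*$. Since $\rho_k^z$ is supported on $\Sigma_k^+\times\Sigma_k^+$, the polynomial $w_k(z)$ has profile $[k,0]$.

Let $N=\lfloor p/2\rfloor$, so that $1/2\le p/(4N)<1<p/4$. Lemmas \ref{family} and \ref{even} give
$$\|W(z)\|_u\le20\,\Lambda^{1-1/u}\qquad\text{for }\operatorname{Re}z=\frac p{2u},\quad u\in\{2,2N\}.$$
By complex interpolation, the same estimate holds at $z=1$ with $u=p/2$. Thus $\|x\|_p^2\le20\Lambda^{1-2/p}$, that is, $\|x\|_p\le\sqrt{20}\,\Lambda^\gamma$. The case $p=\infty$ follows by letting $p\to\infty$.

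Finally, let $p<2$. Each $M_k$ identifies the polynomials supported by $\Sigma_d^+$ with the matrices indexed by $\Sigma_k^+\times\Sigma_{d-k}^+$, and it preserves inner products. So on these polynomials the dual of the norm $\Max_p$ is the norm $\Max_{p'}$. By the case already proved,
$$\|x\|_{\Max_p}=\sup\big\{|\langle x',x\rangle|:\|x'\|_{\Max_{p'}}\le1\big\}\le5(d+1)^\gamma\|x\|_p,$$
where $x'$ runs over the polynomials supported by $\Sigma_d^+$. \fin

\subsection{The natural projection}

Let $\Free_n^+=\bigcup_{d\ge1}\Sigma_d^+$, and let $\Free_n^-$ be the set of inverses of its elements. Write $T_\phi$ for the Fourier multiplier with symbol $\phi$.

\begin{theorem}\label{riesz}
Let $1<p<\infty$ and $\phi=1_{\Free_n^+}-1_{\Free_n^-}$. Then $T_\phi$ has norm at most $\mathrm{C}(p^*)^2$ on $L_p(\varphi\otimes\tau)$.
\end{theorem}

\dem By duality we may assume $p\ge2$. For $g\ne e$, write $R=R_\omega(e,g)$. Lemma \ref{rise}(iii) gives
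\begin{equation}\label{char}
\mathbb{E}\,e^{\ii\theta R}=e^{\ii\theta\sigma}\cos^t\theta.
\end{equation}
At $\theta=\pi/2$ only the words with no change of sign survive, and we get $\phi(g)=\mathbb{E}\,\ii^{R-1}$. We shall truncate this formula. Let $Z_j$ be a sum of $j$ independent symmetric signs, independent of $\omega$. Define $\phi_j(e)=0$ and
$$\phi_j(g)=\mathbb{E}\big[\ii^{R-1}1_{\{|R+Z_j|\le2j\}}\big]\qquad(g\neq e).$$
Then $\phi_j=\sum_r\ii^{r-1}\,\mathbb{P}\{|r+Z_j|\le2j\}\,\pi_r$, where $r$ runs over the odd integers with $|r|\le3j$. There are at most $4j$ of them, so Lemma \ref{level} yields
\begin{equation}\label{top}
\|T_{\phi_j}\|_{L_{2N}\to L_{2N}}\le64Nj.
\end{equation}

On the other hand,
\begin{equation}\label{bottom}
\sup_g|\phi_j(g)-\phi(g)|\le5j\,2^{-j}.
\end{equation}
Indeed, if $t<j$ then $|R+Z_j|\le t+1+j\le2j$, and so $\phi_j(g)=\phi(g)$. If $t\ge j$ then $\phi(g)=0$. With $D(\theta)=\sum_{|k|\le2j}e^{\ii k\theta}$, formula \eqref{char} gives
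$$|\phi_j(g)|=\Big|\int_0^{2\pi}D(\theta)\,\mathbb{E}\big[\ii^{R}e^{\ii\theta(R+Z_j)}\big]\frac{d\theta}{2\pi}\Big|\le(4j+1)\max_\theta|\sin\theta|^t|\cos\theta|^j\le5j\,2^{-j}.$$

Take $N=\lceil p\rceil$ and write $1/p=\vartheta/2+(1-\vartheta)/(2N)$. Then $\vartheta\ge1/p$. By \eqref{top} and \eqref{bottom}, the operator $T_{\phi_{2j}}-T_{\phi_j}$ has norm at most $192Nj$ on $L_{2N}$, and at most $10j2^{-j}$ on $L_2$. Its norm on $L_p$ is therefore at most $192Nj\,2^{-j/p}$. Likewise, $T_{\phi_1}$ has norm at most $64N$ on $L_p$. Finally,
$$\sum_{j=1,2,4,\ldots}j\,2^{-j/p}\le2\sum_{k\ge1}2^{-k/p}\le3p.$$
Since $\phi_j\to\phi$ pointwise, summing the telescoping series completes the proof. \fin

\noindent\textbf{Proof of part (b).} For $p\ge2$, the bound $5\sqrt{d+1}$ follows from part (a) and Lemma \ref{easy}. For $p<2$ it follows by duality.

Let $\mathrm{h}:\Free_n\to\mathbb{Z}$ be the homomorphism with $\mathrm{h}(g_i)=1$. The maps $\alpha_\theta:\lambda(g)\mapsto e^{\ii\theta \mathrm{h}(g)}\lambda(g)$ are trace preserving automorphisms, and
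$$P_d^+=\int_0^{2\pi}e^{-\ii d\theta}\,\alpha_\theta\circ T_\phi\,\frac{d\theta}{2\pi}.$$
So $\|P_d^+\|_{cb}\le\|T_\phi\|_{cb}\le\mathrm{C}(p^*)^2$. \fin

The projection onto $\{\mathrm{h}>0\}$ is also completely bounded for $1<p<\infty$. To see this, apply the Riesz projection of $L_p(\mathbb{T};L_p(\varphi\otimes\tau))$ to $\theta\mapsto\alpha_\theta(y)$. Composing with $T_\phi$, we conclude that $1_{\Free_n^+}$ is a completely bounded multiplier in this range.

\subsection{Optimality}\label{examples}

Three examples prove part (c). For $p<2$ we use the inequality $\|x\|_2^2\le\|x\|_{\Max_p}\|x\|_{\Max_{p'}}$.

\vskip3pt
\noindent\textbf{The exponent $1/p^*$.} For $0\le k\le d$, let
$$x^{(k)}=n^{-d/2}\sum_{g\in\Sigma_k^+,\ h\in\Sigma_{d-k}^+}e_{g,h}\otimes\lambda(gh).$$
After a permutation of rows and columns, the non-zero part of $M_j(x^{(k)})$ is a direct sum of $n^{|j-k|}$ rank one blocks, each of norm $n^{-|j-k|/2}$. Let $x=\bigoplus_kx^{(k)}$, with block diagonal coefficients. For $2<q<\infty$,
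$$\|M_j(x)\|_q^q=\sum_kn^{-|j-k|(q/2-1)}\longrightarrow1\qquad(n\to\infty).$$
Hence $\|x\|_{\Max_q}\to1$, and this also holds for $q=\infty$. If $p>2$, Lemma \ref{easy} gives $\|x^{(k)}\|_p\ge1$, so $\|x\|_p\ge(d+1)^{1/p}$. If $p<2$, it gives $\|x\|_p\le(d+1)^{1/p}$, whereas $\liminf_n\|x\|_{\Max_p}\ge\|x\|_2^2=d+1$. In both cases the best constant is at least $(d+1)^{1/p^*}$.

\vskip3pt
\noindent\textbf{The exponent $1/2-1/p^*$.} Let $x=(n^{-1/2}\sum_i\lambda(g_i))^d$. Each $M_k(x)$ has rank one and norm one. By \eqref{square}, $\|x\|_4^4=1+d(1-1/n)$. As $\|x\|_2=1$, H\"older's inequality gives, for $p\ge4$,
$$\|x\|_p\ge\big(1+d(1-1/n)\big)^{1/2-1/p}.$$
The right side tends to $(d+1)^{1/2-1/p}$.

For $p<2$ we have $\|x\|_{\Max_p}\ge1$. By the free central limit theorem, $x$ converges in $*$-moments to $\mathsf{c}^d$, where $\mathsf{c}$ is circular. The operator norms stay bounded, so $\|x\|_1\to\|\mathsf{c}^d\|_1$. The moments of $Y=|\mathsf{c}^d|^2$ are the Fuss--Catalan numbers $\frac1{md+1}\binom{m(d+1)}m$, see \cite{KS}. Their generating function satisfies $F(z)=1+zF(z)^{d+1}$.

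Hence, for $t>0$, the function $f(t)=1-F(-t)=\tau(tY(1+tY)^{-1})$ satisfies $f=t(1-f)^{d+1}\le te^{-(d+1)f}$. Using $e^v-1\le ve^v$, we get $(d+1)f(t)\le\log(1+(d+1)t)$. Therefore
$$\|\mathsf{c}^d\|_1=\frac1\pi\int_0^\infty\frac{f(t)}{t^{3/2}}\,dt\le\frac1{\pi\sqrt{d+1}}\int_0^\infty\frac{\log(1+t)}{t^{3/2}}\,dt=\frac2{\sqrt{d+1}}.$$
Since $\|x\|_p\le\|x\|_1^{2/p-1}$, we obtain $\limsup_n\|x\|_p\le2(d+1)^{1/2-1/p}$, as required.

\vskip3pt
\noindent\textbf{The projection at $p=1,\infty$.} By duality it is enough to treat $p=1$. We work in $\Free_{n+1}$. Let $v$ and $w$ run over the positive words in $g_1,\ldots,g_n$ with $|v|\le d$ and $|w|=d$. Put $\tilde v=vg_{n+1}^{|v|-d}$. Then $\tilde v^{-1}w\in\Sigma_d^+$ exactly when $v$ is a prefix of $w$. Consider
$$y=\sum_{v,w}\beta_v\,e_{v,w}\otimes\lambda(\tilde v^{-1}w),\qquad\beta_v=\big((d+1)n^{|v|+d}\big)^{-1/2}.$$
Multiplying by diagonal unitaries on both sides removes the group elements. Thus $\|y\|_1=1$, and $\|P_d^+y\|_1=\|X\|_1$, where $X_{v,w}=\beta_v$ if $v$ is a prefix of $w$ and $X_{v,w}=0$ otherwise.

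Let $E_k$ be the orthogonal projection, of rank $n^k$, onto the functions of $w$ which depend only on its first $k$ letters. Then $X^*X=(d+1)^{-1}\sum_kn^{-2k}E_k$. On the range of $E_k-E_{k-1}$, with $E_{-1}=0$, the operator $|X|$ is a scalar which is at least $(d+1)^{-1/2}n^{-k}$. Hence $\|X\|_1\ge(1-1/n)\sqrt{d+1}$. This completes the proof of the Theorem. \fin

\subsection{The main result for reduced words}

We now allow inverses of the generators. For $p<2$, the norm used in \cite{PP} also admits decompositions of $x$ over non-reduced strings. By \eqref{mask}, it differs from ours by a factor of at most $2$.

\begin{corollary}\label{words}
Let $x$ be homogeneous of degree $d$ and $\gamma_1=\max\{1/p^*,\,1-3/p^*\}$. Then
\begin{align*}
\tfrac12\|x\|_{\Max_p}&\le\|x\|_p\le2(d+1)^{\gamma_1}\|x\|_{\Max_p}&&(2\le p\le\infty),\\
\tfrac12\|x\|_p&\le\|x\|_{\Max_p}\le4(d+1)^{\gamma_1}\|x\|_p&&(1\le p<2).
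\end{align*}
The exponent $\gamma_1$ is optimal for $4/3\le p\le\infty$, $p\ne2$. Moreover, if $p^*\ge4$,
$$\mathrm{C}^{-1}(d+1)^{1-3/p^*}\le\sup_n\big\|P_d:L_p(\tau)\to L_p(\tau)\big\|_{cb}\le4(d+1)^{1-3/p^*}.$$
\end{corollary}

\dem Lemma \ref{easy} gives the left inequalities in the first display, and Proposition \ref{small} covers $2\le p\le4$. Let $4<p<\infty$ and $\|x\|_{\Max_p}=1$. We repeat the argument of Subsection \ref{general} with all weights equal to $1$. In the definition of $\Delta_u$, we split $\xi$ by degree instead of by profile.

Fix $z$ with $\operatorname{Re}z=p/(4N)$, where $N=1$ or $N=\lfloor p/2\rfloor$, and let $W=W(z)$. For $0\le c\le2k$, the map $\xi\mapsto w_k(z)\star_c\xi$ shifts degrees by the fixed amount $2k-2c$. By Lemmas \ref{product} and \ref{family}, it has norm at most $4$ between the two norms in \eqref{step}. There are $(d+1)^2$ pairs $(k,c)$, so \eqref{step} holds with the constant $4(d+1)^2$. As $\Delta_{2N}(W)\le2\sqrt{d+1}$, we obtain
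$$\|W\|_{2N}\le4(d+1)^{2-3/(2N)}.$$
Interpolation gives $\|x\|_p^2\le4(d+1)^{2-6/p}$. For $p=\infty$ we pass to the limit.

For $p<2$, the norm $\inf\{\sum_k\|T_k\|_p:x=\sum_k\Phi(T_k)\}$ has dual norm $\Max_{p'}$. It is therefore at most $2(d+1)^{\gamma_1}\|x\|_p$. By \eqref{mask}, $\|x\|_{\Max_p}$ is at most twice this norm. The upper bound for $P_d$ follows from Lemma \ref{easy} and duality.

For $4/3\le p\le4$, optimality follows from the first example of Subsection \ref{examples}. For $p\ge4$ we use radial elements, as in \cite{BF}. Let $\chi_k=\sum_{|g|=k}\lambda(g)$ and $x=\chi_d/\|\chi_d\|_2$, so that $\|x\|_{\Max_p}\le1$. We have $\chi_1^2=\chi_2+2n$, and $\chi_1\chi_k=\chi_{k+1}+(2n-1)\chi_{k-1}$ for $k\ge2$. Also, $\chi_1/\sqrt{2n}$ is bounded and asymptotically semi-circular. So, as $n\to\infty$, the law of $x$ tends to that of
$$U(\theta)=\frac{\sin(d+1)\theta}{\sin\theta}\qquad\text{under}\qquad\frac2\pi\sin^2\theta\,d\theta\ \text{ on }[0,\pi].$$
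On $[0,\pi/(2d+2)]$ we have $U\ge2(d+1)/\pi$, and this interval has measure at least $\mathrm{C}^{-1}(d+1)^{-3}$. Hence $\liminf_n\|x\|_p\ge\mathrm{C}^{-1}(d+1)^{1-3/p}$.

Finally, $y=\sgn(x)$ is a function of $\chi_1$, so it is radial and $P_dy=\|x\|_1\,x$. Since $\|y\|_p\le1$ and
$$\|U\|_1\ge\frac2\pi\int_0^\pi\sin^2((d+1)\theta)\sin^2\theta\,d\theta=\frac12,$$
the lower bound for $P_d$ follows for $p\ge4$. Duality gives it for $p\le4/3$. \fin

\begin{remark}
For $2<p\le4$, part (b) also gives a two-sided formula with no dependence on the degree. Let $x$ be supported by $\Sigma_d^+$, and let $H\xi=P_d^+(xx^*\xi)$ on $L_2(\varphi)\otimes\Word_2(n,d)$. By \eqref{square}, $H=\sum_kH_k$, where $H_k$ multiplies $M_k(\xi)$ on the left by $(\rho_kJ)^\circ J$. Then
$$\|x\|_p^p\le\big\langle x,H^{p/2-1}x\big\rangle\le\mathrm{C}\,\|x\|_p^p.$$
To see this, put $\theta=p/2-1\in(0,1]$. The first inequality is Jensen's inequality for the operator concave function $t^\theta$. For the second, assume $\|x\|_p=1$, write $x=U|x|$, and consider
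$$G(z)=H^{z/2}P_d^+\big(U|x|^{1+\theta-z}\big).$$
For $\operatorname{Re}z=0$ we have $\|G(z)\|_2\le1$. Put $q=p/\theta\le4/\theta$. Since $\|H^{1/2}\xi\|_2=\|x^*\xi\|_2\le\|\xi\|_q$, part (b) gives $\|G(z)\|_2\le\mathrm{C}q^2$ for $\operatorname{Re}z=1$. By the three lines theorem, $\|H^{\theta/2}x\|_2\le(16\mathrm{C}/\theta^2)^\theta$, which is bounded on $(0,1]$.
\end{remark}

\begin{remark}
For positive words, the order in $d$ is now known for every $p$. We do not claim that the growth $(p^*)^2$ in part (b) is optimal in $p$. For arbitrary reduced words, two questions are left open. When $1\le p<4/3$, we only know that the best exponent in Corollary \ref{words} lies between $1/p-1/2$ and $3/p-2$. When $2<p^*<4$, we do not determine the order of $\|P_d\|_{cb}$, a question closely tied to the ball multiplier problem of \cite{GL}.
\end{remark}

\vskip5pt
\noindent\textsc{Key words and phrases}: Khintchine inequality, Haagerup inequality, free group, free semigroup, Riesz projection.

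\end{document}
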